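\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CU}{\mathcal U}
\newcommand{\B}{\mathbb B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FS}{\mathbb S}
\newcommand{\Fbar}{\overline F}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

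\begin{document}

\title[Matrices over a finite idempotent semiring]
{The algebra of matrices over a finite idempotent semiring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be any finite semiring with idempotent addition and let $k$ be a commutative ring.
We prove that the $k$-algebra of the multiplicative monoid of $n\times n$ matrices over~$K$
is, modulo a nilpotent ideal, a product of matrix algebras over group algebras.
The sizes of the factors are given by a counting formula which does not depend on~$k$.
This determines the dimension of every simple module over every field, the Jacobson radical,
and the irreducible characters in characteristic zero.
The result applies to fuzzy and truncated tropical matrices, to the monoid of join-endomorphisms of any finite lattice,
and to the power monoid of any finite monoid.
For the Boolean semiring, it gives a short proof of the dimension formula of Bouc and Th\'evenaz.
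\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $K$ be a finite semiring, with an identity element and an absorbing zero.
We call $K$ {\it idempotent\/} if $\lambda+\lambda=\lambda$ for all $\lambda\in K$.
Given a finite set $X$ of cardinality~$n$, let $\CM$ be the monoid of $X\times X$ matrices over~$K$ under multiplication,
and let $\CR$ be the algebra of this monoid over a commutative ring~$k$.

When $K$ is the Boolean semiring $\B=\{0,1\}$, the monoid $\CM$ consists of all relations on~$X$.
When $K$ is a distributive lattice or a truncated tropical semiring, it consists of fuzzy or weighted relations.
The case $n=1$ is already very broad. It includes the monoid of join-endomorphisms of a finite lattice,
the monoid of all subsets of a finite monoid, and the multiplicative monoid of a finite relation algebra.
In this paper we find the simple $\CR$-modules and their dimensions, for every finite idempotent semiring.

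The answer is expressed in terms of finite $K$-modules~$T$.
The maximal submodules and the minimal congruences of $T$ give rise to a graph, which turns out to be a disjoint union of paths.
From this graph we read off a family of proper subsets of~$T$ (Definition~\ref{selection}).
Let $B_T(X)$ be the set of maps $X\to T$ whose image is contained in none of these subsets, and put
$$d_T(n)=|B_T(X)|\,/\,|\Aut(T)|\,.$$
This is an integer, and it is zero unless $T$ can be generated by $n$ elements.

\begin{theorem}\label{main}
Let $K$ be a finite idempotent semiring.
\begin{itemize}
\item[(a)] For every commutative ring $k$, the algebra $\CR$ has a nilpotent ideal $\CN$ such that
$$\CR/\CN\;\cong\;\prod_T M_{d_T(n)}\big(k\Aut(T)\big)\,,$$
where $T$ runs over the isomorphism classes of finite $K$-modules with $d_T(n)\neq0$.
\item[(b)] If $k$ is a field, the simple $\CR$-modules are indexed by the pairs $(T,V)$, where $T$ is as in~(a)
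and $V$ is a simple $k\Aut(T)$-module. The module indexed by $(T,V)$ has dimension $d_T(n)\dim V$.
\end{itemize}
\end{theorem}

We also obtain a formula for the irreducible characters (Theorem~\ref{characters}),
and we match the factors in~(a) with the regular $\CJ$-classes of~$\CM$ (Theorem~\ref{apex}).
For a general finite monoid, the classical theory expresses the dimension of a simple module as the rank of a sandwich matrix,
and this rank depends on the characteristic. Theorem~\ref{main} shows that a compatible idempotent addition
removes all such dependence, apart from the dimension of~$V$.
Both the addition and its idempotence matter (Remark~\ref{sharp}).

The model for Theorem~\ref{main} is the paper \cite{BT1} of Bouc and Th\'evenaz, where a decomposition of this shape
is proved for the algebra of essential relations, a quotient of $\CR$ for $K=\B$.
They later developed the theory of correspondence functors \cite{BT2,BT3}
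and used it in \cite{BT4} to find the dimensions of all simple $\CR$-modules for $K=\B$.
For the monoid of join-endomorphisms of a lattice, they described in \cite{BT5} the part of the algebra which comes from pole lattices.
Guillaume \cite{Gu} parametrized the simple functors when $K$ is a distributive lattice,
and Gitlin \cite{Gi} proved that finitely generated functors have finite length when $K$ is idempotent and $k$ is an infinite field.
To our knowledge, no general dimension formula was available beyond the Boolean case.

Several of our tools come from earlier work. The functors $F_T$, and the use of a fundamental functor
as a precursor of the simple ones, are due to Bouc and Th\'evenaz.
Indexing simple functors by finite modules follows the pattern found by Djament and Gaujal \cite{DG} for finite rings in cross characteristic.
The M\"obius idempotents go back to Solomon~\cite{So}.
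The new ingredients are the graph of Section~3 and the elimination argument of Section~4.
They replace the system of linear equations solved in~\cite{BT4}, and no result of that paper is used.

\section{Modules and congruences}

\noindent
From now on, $K$ is a finite idempotent semiring and a $K$-module means a finite left $K$-module.
Such a module $T$ is a lattice for the order defined by $s\leq t\iff s+t=t$, and its addition is the join.
The sum of two endomorphisms of $T$ is again an endomorphism.

A {\it congruence\/} on $T$ is an equivalence relation compatible with addition and with the action of~$K$.
It is {\it trivial\/} if it is the equality, and {\it minimal\/} if it is minimal among nontrivial congruences.
The kernel of a homomorphism $q$ is the congruence $q(s)=q(t)$.
The classes of a congruence $\alpha$ are convex: if $s\leq u\leq t$ and $s\mathrel\alpha t$,
then $u=s+u$ is related to $t+u=t$.
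Each class is stable under addition, so it has a greatest element.
These greatest elements are called {\it $\alpha$-closed}, and they form a subset $T^\alpha$ of~$T$.

\begin{lemma}\label{closed}
Let $\alpha$ and $\beta$ be congruences on $T$.
\begin{itemize}
\item[(a)] An element $t$ is $\alpha$-closed if and only if the conditions $s\leq t$ and $s'\leq t$ are equivalent whenever $s\mathrel\alpha s'$.
\item[(b)] We have $\alpha\subseteq\beta$ if and only if $T^\beta\subseteq T^\alpha$. Moreover $T^{\alpha\vee\beta}=T^\alpha\cap T^\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $t$ is closed, $s\leq t$ and $s\mathrel\alpha s'$, then $s'+t$ is related to $s+t=t$, so $s'\leq t$.
For the converse, take $s=t$.

(b) By (a), two elements are $\alpha$-related if and only if they lie below the same $\alpha$-closed elements.
This and (a) give the first statement. The second follows from~(a), since $\alpha\vee\beta$ is the transitive closure of $\alpha\cup\beta$.
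\end{proof}

Let $kT$ be the free $k$-module with basis $\{[t]\mid t\in T\}$ and let $\mu$ be the M\"obius function of~$T$.
For $t\in T$, we define an element $f_t$ and a linear form $\chi_t$ by
$$f_t=\sum_{s\geq t}\mu(t,s)\,[s]\,,\qquad
\chi_t([s])=\begin{cases}1&\text{if }s\leq t\,,\\0&\text{otherwise}\,.\end{cases}$$
The $f_t$ are the idempotents of \cite{So} and \cite[Section~10]{BT1}.
By the definition of~$\mu$, they form a basis of $kT$ and the $\chi_t$ form the dual basis.

\begin{lemma}\label{moebius}
Let $q:T\to T'$ be a surjective homomorphism with kernel $\alpha$.
Then $q(f_t)=f_{q(t)}$ if $t\in T^\alpha$, and $q(f_t)=0$ otherwise.
In particular, the kernel of $kT\to kT'$ has basis $\{f_t\mid t\notin T^\alpha\}$.
\end{lemma}

\begin{proof}
The map $q$ restricts to a bijection $T^\alpha\to T'$, and $\chi_{q(s)}\circ q=\chi_s$ for $s\in T^\alpha$.
Evaluating at $f_t$ gives the coordinates of $q(f_t)$.
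\end{proof}

Let $\CC$ be the category whose objects are the finite sets, the set $\CC(Y,X)$ of morphisms from $X$ to $Y$
being the set of $Y\times X$ matrices over~$K$.
By a {\it functor\/} we mean a functor from $\CC$ to $k$-modules. Its value at $X$ is an $\CR$-module.
Every $K$-module $T$ defines a functor $F_T$ by
$$F_T(X)=k[T^X]\,,\qquad (R\varphi)(y)=\sum_{x\in X}R(y,x)\,\varphi(x)\qquad\big(R\in\CC(Y,X),\ \varphi\in T^X\big)\,.$$
A homomorphism $T\to T'$ induces a morphism $F_T\to F_{T'}$, denoted by the same letter.
Viewing a matrix as the family of its rows, we get $F_{K^X}(Y)=k\CC(Y,X)$. Thus $F_{K^X}$ is representable and $F_{K^X}(X)=\CR$.

A submodule $U$ of $T$ gives a subfunctor $F_U$ of $F_T$, and a congruence $\alpha$ gives a subfunctor
$J_\alpha=\Ker(F_T\to F_{T/\alpha})$.
The $k$-module $J_\alpha(X)$ is spanned by the differences of maps which are pointwise $\alpha$-related.
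By Lemma~\ref{moebius} applied to $T^X$, it also has the basis
$$\{f_\psi\mid \psi\in T^X,\ \psi\notin(T^\alpha)^X\}\,.$$
Note that $f_\psi=\bigotimes_{x}f_{\psi(x)}$ in $F_T(X)=(kT)^{\otimes X}$.

\section{The graph of a module}

\noindent
We fix a $K$-module $T$. Let $\CU$ be the set of its maximal proper submodules and $\CA$ the set of its minimal congruences.
For $U\in\CU$ and $\alpha\in\CA$, we examine the natural map $U\to T/\alpha$.
We write $\iota_U(t)$ for the greatest element of $U$ below~$t$.

\begin{lemma}\label{generic}
Let $U\in\CU$ and $\alpha\in\CA$.
\begin{itemize}
\item[(a)] If $U\to T/\alpha$ is not surjective, then $U$ is a union of $\alpha$-classes.
\item[(b)] If $U\to T/\alpha$ is not injective, then every endomorphism of $T$ fixing $U$ pointwise
maps $\alpha$-related elements to $\alpha$-related elements.
Moreover, an element $t$ is $\alpha$-closed if and only if $\iota_U(t)$ is $\alpha$-closed.
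\end{itemize}
\end{lemma}

\begin{proof}
(a) The union of the classes which meet $U$ is a proper submodule containing~$U$.

(b) Consider the pairs $(v+w,v'+w)$, where $v,v'\in U$ are $\alpha$-related and $w\in T$.
Their transitive closure is a congruence. It is nontrivial and contained in~$\alpha$, so it equals~$\alpha$.
An endomorphism fixing $U$ pointwise maps such a pair to another one, which proves the first claim.
By Lemma~\ref{closed}, an element $t$ is closed if and only if $v\leq t\iff v'\leq t$ for all $\alpha$-related $v,v'\in U$.
This condition is the same for $t$ and for $\iota_U(t)$.
\end{proof}

If $U\to T/\alpha$ is injective but not surjective, we say that $U$ is {\it redundant}, with {\it witness\/}~$\alpha$.
If it is surjective but not injective, we say that $\alpha$ is {\it redundant}, with {\it witness\/}~$U$.

\begin{lemma}\label{redundantU}
Suppose that $U$ is redundant, with witness $\alpha$.
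\begin{itemize}
\item[(a)] Every element of $U$ is alone in its $\alpha$-class.
\item[(b)] There is no $U'\in\CU$ such that $U'\to T/\alpha$ is surjective.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{generic}(a) and injectivity.
If $U'$ meets every class, then $U\subseteq U'$ by~(a). Hence $U=U'$, which is impossible.
\end{proof}

\begin{lemma}\label{redundantA}
Suppose that $\alpha$ is redundant, with witness $U$.
\begin{itemize}
\item[(a)] If $t\in T^\alpha$, then $t\in U$ and $f_t\in kU$.
\item[(b)] There is no $\alpha'\in\CA$ such that $U\to T/\alpha'$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $t\in T^\alpha$. Its class contains some $u\in U$, and $u\leq\iota_U(t)\leq t$.
So $\iota_U(t)$ is in the class of~$t$. It is closed by Lemma~\ref{generic}(b), hence equal to~$t$.
This shows that $T^\alpha\subseteq U$.
If $\iota_U(s)=t$, then $s$ is closed by the same lemma, so $s\in U$ and $s=t$. Thus
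\begin{equation}\label{fibre}
\iota_U^{-1}(t)=\{t\}\qquad\text{for all }t\in T^\alpha\,.
\end{equation}
Let $f'_t\in kU$ be the analogue of $f_t$ for the lattice~$U$.
For $s\in T$, the forms $\chi_s$ and $\chi_{\iota_U(s)}$ agree on~$kU$.
By \eqref{fibre}, $\chi_s(f'_t)$ is $1$ for $s=t$ and $0$ otherwise. Therefore $f_t=f'_t$.

(b) We may assume that $\alpha'\neq\alpha$, so that $\alpha'\not\subseteq\alpha$.
By Lemma~\ref{closed}, some $t\in T^\alpha$ is not $\alpha'$-closed. Let $s>t$ be $\alpha'$-related to~$t$.
Then $t\leq\iota_U(s)\leq s$, and $\iota_U(s)\neq t$ by~\eqref{fibre}.
So $t$ and $\iota_U(s)$ are distinct $\alpha'$-related elements of~$U$.
\end{proof}

Let $\Gamma(T)$ be the bipartite graph whose vertices are the elements of $\CU$ and $\CA$ which are not redundant,
with an edge between $U$ and $\alpha$ when $U\to T/\alpha$ is bijective.
If two vertices $U$ and $\alpha$ are not adjacent, this map is neither injective nor surjective.
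By Lemmas \ref{redundantU} and~\ref{redundantA}, every witness is an isolated vertex of $\Gamma(T)$.

Each edge determines an idempotent endomorphism $\pi\neq\id$ of~$T$, with image $U$ and kernel~$\alpha$.
We call the edge {\it ascending\/} if $\pi\geq\id$ and {\it descending\/} if $\pi\leq\id$.
The next result is the heart of the paper.

\begin{theorem}\label{paths}
Every edge of $\Gamma(T)$ is either ascending or descending, and every vertex lies on at most one edge of each kind.
The graph $\Gamma(T)$ is a disjoint union of paths.
\end{theorem}

\begin{proof}
Let $\pi$ be the endomorphism attached to an edge $(U,\alpha)$ and put $\rho=\id+\pi$.
Since addition is idempotent, $\rho^2=\rho$ and $\pi\rho=\pi$.
The second equation shows that the kernel of $\rho$ is contained in~$\alpha$, so it is trivial or equal to~$\alpha$.
In the first case $\rho$ is injective and idempotent, so $\rho=\id$ and $\pi\leq\id$.
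In the second case $\rho(t)=\rho(\pi(t))=\pi(t)$ for all~$t$, so $\pi\geq\id$.

If $\pi\geq\id$, then $\pi(t)$ is the greatest element of the class of $t$, and it is also the least element of $U$ above~$t$.
So $\pi$ is determined by $\alpha$ alone, and also by $U$ alone. The same holds if $\pi\leq\id$, with the order reversed.
This proves the first sentence, and it remains to exclude cycles.

Let $h(U)=\sum_{u\in U}|\{t\in T\mid t\leq u\}|$.
Suppose that $\alpha$ is joined to $U$ by an ascending edge and to $U'$ by a descending edge.
Then $U$ consists of the greatest elements of the $\alpha$-classes and $U'$ of their least elements, so $h(U')<h(U)$.
The two kinds of edges would alternate along a cycle, and $h$ would decrease strictly all the way around it.
\end{proof}

\begin{definition}\label{selection}
In each connected component of $\Gamma(T)$, we {\it select\/} all the congruences if they are strictly more numerous than the submodules,
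and we select all the submodules otherwise.
Let $\CU^\flat$ and $\CA^\flat$ be the sets of selected submodules and selected congruences. For a finite set~$X$, let
$$B_T(X)=T^X-\Big(\bigcup_{U\in\CU^\flat}U^X\;\cup\bigcup_{\alpha\in\CA^\flat}(T^\alpha)^X\Big)\,.$$
\end{definition}

This construction is invariant under $\Aut(T)$. Every isolated vertex is selected, in particular every witness.
No two selected vertices are adjacent. Every surjective map $X\to T$ belongs to $B_T(X)$.
By inclusion and exclusion, if $|X|=n$,
\begin{equation}\label{count}
|B_T(X)|=\sum_{I\subseteq\CU^\flat}\ \sum_{I'\subseteq\CA^\flat}(-1)^{|I|+|I'|}\,
\Big|\bigcap_{U\in I}U\,\cap\bigcap_{\alpha\in I'}T^\alpha\Big|^{\,n}\,,
\end{equation}
where an empty intersection is~$T$.
We call a map $X\to T$ {\it generating\/} if its image generates the $K$-module~$T$.

\begin{lemma}\label{free}
Every $\varphi\in B_T(X)$ is generating. Hence $\Aut(T)$ acts freely on $B_T(X)$.
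\end{lemma}

\begin{proof}
It suffices to show that each $U\in\CU-\CU^\flat$ is contained in $T^\alpha$ for some $\alpha\in\CA^\flat$.
If $U$ is redundant, take a witness $\alpha$ and apply Lemma~\ref{redundantU}.
Otherwise $U$ lies on a path whose two ends are congruences. It then lies on two edges, one of which is an ascending edge $(U,\alpha)$.
Here $\alpha$ is selected and $U=T^\alpha$.
\end{proof}

\section{The fundamental functor}

\noindent
We keep the notation of Section~3 and write $A=\Aut(T)$. For subsets $\CU'\subseteq\CU$ and $\CA'\subseteq\CA$, we define subfunctors of $F_T$ by
$$N_{\CU'}=\sum_{U\in\CU'}F_U\,,\qquad D_{\CA'}=\bigcap_{\alpha\in\CA'}J_\alpha\,.$$
We abbreviate $N=N_\CU$, $D=D_\CA$, $N^\flat=N_{\CU^\flat}$ and $D^\flat=D_{\CA^\flat}$.
The quotient $\Fbar_T=F_T/N$ has at $X$ a basis consisting of the generating maps $X\to T$.
The {\it fundamental functor\/} of $T$ is the subfunctor
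$$\FS_T=(D+N)/N\;\subseteq\;\Fbar_T\,.$$
The group $A$ acts on it by automorphisms.
We first show that the unselected submodules and congruences can be ignored.

\begin{proposition}\label{elimination}
We have $D\cap N=D\cap N^\flat$ and $D^\flat+N^\flat=D+N^\flat$. Consequently, the natural map
$(D^\flat+N^\flat)/N^\flat\to\Fbar_T$ is injective, with image~$\FS_T$.
\end{proposition}

\begin{proof}
For the first equality, we remove the unselected submodules from $\CU$ one at a time.
We begin with the redundant ones. Then, in each component $\alpha_0,U_1,\alpha_1,\ldots,U_r,\alpha_r$ whose congruences are selected,
we remove $U_1,\ldots,U_r$ in this order.
Let $\CU'$ be the current set and let $U$ be the next submodule to be removed.
Given $v\in(D\cap N_{\CU'})(X)$, we must show that $v\in N_{\CU'-\{U\}}(X)$.

Suppose that $U$ is redundant, with witness~$\alpha$.
The element $v$ lies in $J_\alpha(X)$, so it is a combination of differences of distinct $\alpha$-related maps.
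By Lemma~\ref{redundantU}(a), no such map lies in~$U^X$.
Thus the support of $v$ does not meet $U^X$, and the claim follows.

Suppose that $U=U_i$. Let $\pi$ be the endomorphism attached to the edge $(U_i,\alpha_{i-1})$.
Every other $U'\in\CU'$ is a vertex not adjacent to $\alpha_{i-1}$.
It is therefore a union of $\alpha_{i-1}$-classes by Lemma~\ref{generic}(a), so $\pi(U')\subseteq U'$.
Hence $\id-\pi$, as a difference of endomorphisms of the functor $F_T$, preserves each $F_{U'}$ and annihilates $F_U$.
Since $v\in J_{\alpha_{i-1}}(X)$, we have $\pi(v)=0$. Thus $v=v-\pi(v)\in N_{\CU'-\{U\}}(X)$.

For the second equality, we remove the unselected congruences from $\CA$ one at a time.
We begin with the redundant ones. A component whose submodules are selected has a submodule at one end,
so it can be written $U_1,\alpha_1,U_2,\alpha_2,\ldots$, and we remove $\alpha_1,\alpha_2,\ldots$ in this order.
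Let $\CA'$ be the current set and let $\alpha$ be the next congruence to be removed.
We must show that $D_{\CA'-\{\alpha\}}\subseteq D_{\CA'}+N^\flat$.

Suppose that $\alpha$ is redundant, with witness $U$, so that $U\in\CU^\flat$.
The $k$-module $D_{\CA'-\{\alpha\}}(X)$ is spanned by those $f_\psi$ which it contains.
Such an $f_\psi$ lies in $D_{\CA'}(X)$ if $\psi\notin(T^\alpha)^X$.
If $\psi\in(T^\alpha)^X$, it lies in $F_U(X)$ by Lemma~\ref{redundantA}(a).

Suppose that $\alpha=\alpha_i$. Let $\pi$ be the endomorphism attached to the edge $(U_i,\alpha_i)$.
Every other $\alpha'\in\CA'$ is a vertex not adjacent to~$U_i$.
By Lemma~\ref{generic}(b), $\pi$ preserves $\alpha'$, hence also $J_{\alpha'}$.
So if $v\in D_{\CA'-\{\alpha\}}(X)$, then $v-\pi(v)\in D_{\CA'}(X)$, while $\pi(v)\in F_{U_i}(X)\subseteq N^\flat(X)$.

Finally, $(D^\flat+N^\flat)/N^\flat\cong D/(D\cap N^\flat)=D/(D\cap N)\cong\FS_T$.
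\end{proof}

The selected subfunctors have a common adapted basis. For $\varphi\in T^X$, let
$$I(\varphi)=\{U\in\CU^\flat\mid\varphi\in U^X\}\,,\qquad I'(\varphi)=\{\alpha\in\CA^\flat\mid\varphi\in(T^\alpha)^X\}\,,$$
and define
$$u_\varphi=\sum_{\psi\geq\varphi,\ I(\psi)=I(\varphi)}\mu(\varphi,\psi)\,[\psi]\,.$$

\begin{proposition}\label{basis}
The elements $u_\varphi$ form a basis of $F_T(X)$, and $\sigma(u_\varphi)=u_{\sigma\varphi}$ for $\sigma\in A$. Moreover:
\begin{itemize}
\item[(a)] If $U\in\CU^\flat$, then $F_U(X)$ is spanned by the $u_\varphi$ with $U\in I(\varphi)$.
\item[(b)] If $\alpha\in\CA^\flat$, then $J_\alpha(X)$ is spanned by the $u_\varphi$ with $\alpha\notin I'(\varphi)$.
\end{itemize}
\end{proposition}

\begin{proof}
The passage from the $[\varphi]$ to the $u_\var{}$ is unitriangular and respects the fibres of the map~$I$.
This gives the basis property and~(a). The compatibility with $A$ is clear.

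Let $\alpha\in\CA^\flat$. Each $U\in\CU^\flat$ is a vertex not adjacent to $\alpha$, hence a union of $\alpha$-classes.
So $I$ takes the same value on $\alpha$-related maps, and the projection onto the span of a fibre of $I$ preserves $J_\alpha(X)$.
Since $u_\varphi$ is such a projection of $f_\varphi$, it lies in $J_\alpha(X)$ when $\alpha\notin I'(\varphi)$.
Now let $v=\sum c_\varphi u_\varphi\neq0$ involve only $\alpha$-closed maps, and choose $\varphi$ minimal with $c_\varphi\neq0$.
Then $\chi_\varphi(v)=c_\varphi$, whereas $\chi_\varphi$ vanishes on $J_\alpha(X)$. Thus $v\notin J_\alpha(X)$, and (b) follows.
\end{proof}

We turn left $kA$-modules into right ones by means of $\sigma\mapsto\sigma^{-1}$, and we write $\otimes_A$ for the tensor product over~$kA$.

\begin{theorem}\label{fundamental}
Let $k$ be a commutative ring and $X$ a set of cardinality~$n$.
\begin{itemize}
\item[(a)] The images of the $u_\varphi$, for $\varphi\in B_T(X)$, form a $k$-basis of $\FS_T(X)$.
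\item[(b)] The $kA$-module $\FS_T(X)$ is free of rank $d_T(n)$, and it is a direct summand of $\Fbar_T(X)$.
\item[(c)] The construction $W\mapsto\FS_T\otimes_AW$ is exact on $kA$-modules.
If $W\neq0$, then $\FS_T\otimes_AW$ is a nonzero subfunctor of $\Fbar_T\otimes_AW$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) follows from Propositions \ref{elimination} and~\ref{basis},
because $B_T(X)$ is the set of all $\varphi$ with $I(\varphi)=I'(\varphi)=\emptyset$.
The freeness in (b) follows from Lemma~\ref{free}.

By (a), the inclusion $\FS_T(X)\to\Fbar_T(X)$ is obtained from the case $k=\Z$ by extension of scalars, so it suffices to split it over~$\Z$.
There it remains injective modulo every prime, again by~(a). Its $\Z$-dual is therefore a surjection onto a free $\Z A$-module,
and this surjection splits. This proves~(b).

Part (c) follows from (b), since $B_T(Y)\neq\emptyset$ when $|Y|\geq|T|$.
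\end{proof}

\section{Simple functors}

\noindent
In this section we determine all subfunctors of the functors just constructed.
Let $T_1,\ldots,T_r$ be pairwise non-isomorphic $K$-modules, let $A_i=\Aut(T_i)$, and let $W_i$ be a $kA_i$-module.
The ring $k$ is still arbitrary.

\begin{lemma}\label{isolation}
Every nonzero subfunctor $L$ of $\,\bigoplus_i\Fbar_{T_i}\otimes_{A_i}W_i$ contains $\FS_{T_i}\otimes_{A_i}W'$,
for some $i$ and some nonzero submodule $W'$ of~$W_i$.
\end{lemma}

\begin{proof}
Choose $X$ and $0\neq v\in L(X)$. We can write $v=\sum_\varphi[\varphi]\otimes w_\varphi$ with all $w_\varphi\neq0$,
where the $\varphi$ are generating maps from $X$ to the various $T_i$, lying in distinct orbits of the groups~$A_i$.
Each $\varphi$ extends to a surjective homomorphism $q_\varphi$ defined on~$K^X$.
The kernels $\theta_\varphi$ of these homomorphisms are pairwise distinct.
Choose $\varphi_0$ with $\theta_{\varphi_0}$ minimal under inclusion, and let $T=T_i$ be its target.

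Let $Y$ be a finite set, and let $\psi\in T^Y$ be closed for no minimal congruence of~$T$.
By Lemma~\ref{closed}, it is closed for no nontrivial congruence.
Let $R\in(K^X)^Y=\CC(Y,X)$ be the matrix whose row $y$ is the greatest element of $q_{\varphi_0}^{-1}(\psi(y))$.
The element $f_R\in k\CC(Y,X)$ acts by $f_R\cdot[\varphi]=q_\varphi(f_R)$.
By Lemma~\ref{moebius}, we get $f_R\cdot[\varphi_0]=f_\psi$.

Suppose that $q_\varphi(f_R)\neq0$. Then the rows of $R$ are closed for $\theta_\varphi$ as well as for $\theta_{\varphi_0}$,
hence for $\theta=\theta_\varphi\vee\theta_{\varphi_0}$.
So $\psi$ is closed for the congruence which $\theta$ induces on~$T$, and this congruence must be trivial.
Thus $\theta_\varphi\subseteq\theta_{\varphi_0}$, which forces $\varphi=\varphi_0$. We conclude that
$$f_R\cdot v=f_\psi\otimes w_{\varphi_0}\,.$$
These elements $f_\psi$ span $D(Y)$, which is stable under~$A_i$.
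Hence $L$ contains $\FS_T\otimes_{A_i}W'$, where $W'=kA_i\,w_{\varphi_0}$.
\end{proof}

\begin{proposition}\label{subfunctors}
Every subfunctor $L$ of $\,\bigoplus_i\FS_{T_i}\otimes_{A_i}W_i$ has the form $\bigoplus_i\FS_{T_i}\otimes_{A_i}W_i'$,
where $W_i'$ is a submodule of~$W_i$.
\end{proposition}

\begin{proof}
Let $W_i'$ be the largest submodule such that $\FS_{T_i}\otimes_{A_i}W_i'\subseteq L$, and let $L'$ be the sum of these subfunctors.
By Theorem~\ref{fundamental}(c), $L/L'$ is a subfunctor of $\bigoplus_i\Fbar_{T_i}\otimes_{A_i}(W_i/W_i')$.
If it were nonzero, Lemma~\ref{isolation} would allow us to enlarge one of the~$W_i'$.
\end{proof}

\begin{lemma}\label{filtration}
For every $K$-module $T$, the functor $F_T$ has a finite filtration whose factors are subquotients of fundamental functors.
\end{lemma}

\begin{proof}
Consider the filtration $0\subseteq D\cap N\subseteq D\subseteq F_T$. Its middle factor is $\FS_T$.
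Its first factor is a subquotient of $\bigoplus_{U\in\CU}F_U$, and its last factor embeds in $\bigoplus_{\alpha\in\CA}F_{T/\alpha}$.
We conclude by induction on~$|T|$.
\end{proof}

\begin{theorem}\label{simple}
Assume that $k$ is a field. For a $K$-module $T$ and a simple $k\Aut(T)$-module~$V$, let
$$S_{T,V}=\FS_T\otimes_{\Aut(T)}V\,.$$
\begin{itemize}
\item[(a)] The assignment $(T,V)\mapsto S_{T,V}$ is a bijection from isomorphism classes of such pairs to isomorphism classes of simple functors.
\item[(b)] If $|X|=n$, then $\dim S_{T,V}(X)=d_T(n)\dim V$.
\end{itemize}
\end{theorem}

\begin{proof}
The functor $S_{T,V}$ is nonzero by Theorem~\ref{fundamental} and simple by Proposition~\ref{subfunctors}.
The graph of an isomorphism $S_{T,V}\to S_{T',V'}$ is a nonzero subfunctor of the direct sum which meets both summands trivially.
By Proposition~\ref{subfunctors}, this is impossible unless $T\cong T'$.
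If $T=T'$, the graph comes from a nonzero submodule of $V\oplus V'$ meeting both summands trivially, so $V\cong V'$.

A simple functor is a quotient of a representable functor $F_{K^X}$, hence a subquotient of some $\FS_T$ by Lemma~\ref{filtration}.
A composition series of the regular module $k\Aut(T)$ yields a composition series of $\FS_T$ with factors $S_{T,V}$.
This proves~(a), and (b) follows from Theorem~\ref{fundamental}(b).
\end{proof}

\section{The algebra of matrices}

\noindent
We return to the algebra $\CR=k\CC(X,X)$, where $|X|=n$.
By Lemma~\ref{free}, a module $T$ with $d_T(n)\neq0$ is a quotient of $K^X$, so there are only finitely many of them up to isomorphism.
In this section $T$ runs over a set of representatives. The action of $\CR$ on the fundamental functors defines an algebra homomorphism
$$\Phi:\CR\longrightarrow\CP=\prod_T\End_{k\Aut(T)}\big(\FS_T(X)\big)\;\cong\;\prod_TM_{d_T(n)}\big(k\Aut(T)\big)\,.$$

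\begin{theorem}\label{structure}
For every commutative ring $k$, the map $\Phi$ is surjective and its kernel $\CN$ is nilpotent.
\end{theorem}

\begin{proof}
As a left module over itself, $\CP$ is the value at $X$ of the functor $\bigoplus_T\FS_T\otimes_{\Aut(T)}W_T$,
where $W_T$ is free of rank $d_T(n)$.
Let $L$ be the subfunctor generated by the $\CR$-submodule $\Phi(\CR)$. Then $L(X)=\Phi(\CR)$.
By Proposition~\ref{subfunctors}, we also have $L(X)=\bigoplus_T\FS_T(X)\otimes_{\Aut(T)}W_T'$ for some submodules~$W'_T$,
and this is a left ideal of~$\CP$. Since it contains the identity element, $\Phi$ is surjective.

The ideal $\CN$ annihilates the value at $X$ of every fundamental functor.
By Lemma~\ref{filtration}, some power of $\CN$ annihilates $F_{K^X}(X)=\CR$, so this power is zero.
\end{proof}

\begin{corollary}\label{modules}
Assume that $k$ is a field.
\begin{itemize}
\item[(a)] The modules $S_{T,V}(X)$ with $d_T(n)\neq0$ form a complete set of pairwise non-isomorphic simple $\CR$-modules.
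\item[(b)] The Jacobson radical of $\CR$ is the inverse image under $\Phi$ of the product of the ideals $M_{d_T(n)}\big(J(k\Aut(T))\big)$.
If the characteristic of $k$ divides none of the orders $|\Aut(T)|$, the radical equals $\CN$ and has dimension
$$|K|^{n^2}-\sum_T\frac{|B_T(X)|^2}{|\Aut(T)|}\,.$$
\end{itemize}
\end{corollary}

\begin{proof}
A nilpotent ideal is contained in the radical, so both statements can be read off from the product decomposition of~$\CP$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{example}\label{boolean}
Let $K=\B$, so that a $K$-module is just a finite lattice~$T$.
The maximal submodules are the sets $T-\{j\}$ with $j$ join-irreducible.
A minimal congruence $\alpha$ identifies one meet-irreducible element $m$ with its upper cover, and $T^\alpha=T-\{m\}$.
If $j=m$, the two vertices are adjacent. So the selected subsets are the complements of distinct points. If there are $e$ of them, then
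$$|B_T(X)|=\sum_{i=0}^{e}(-1)^i\binom ei\big(|T|-i\big)^n\,.$$
This recovers the dimension formula of \cite{BT4}, where the simple modules are indexed by posets instead of lattices.

For $n=3$, the chains with $1,2,3,4$ elements give $d_T(3)=1,7,12,6$, and the pentagon gives~$6$.
The lattice $\B^2$ gives~$9$, and the two lattices obtained from it by adding a new bottom or a new top each give~$3$.
These three lattices have an automorphism group of order~$2$.
The five-element lattice with three atoms gives~$1$, with the symmetric group of degree~$3$.
Thus $\CP$ has rank $470$ and $\CN$ has rank~$42$, in agreement with Bremner's computation~\cite{Br}.
\end{example}

\begin{example}\label{fuzzy}
Let $K$ be the chain $0<h<1$, with the operations $\max$ and $\min$.

First take $T=K$. The only maximal submodule is $U=\{0,h\}$.
There are two minimal congruences, $\alpha$ identifying $0$ with $h$, and $\beta$ identifying $h$ with~$1$.
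The graph consists of the edge $(U,\beta)$ and the isolated vertex~$\alpha$.
So $U$ and $\alpha$ are selected, and $d_T(n)=3^n-2\cdot2^n+1$.

Next take $T=\B^2$, with $h(x,y)=(x,0)$. The maximal submodules are $U_1=\{(0,0),(0,1)\}$ and $U_2=T-\{(0,1)\}$.
The minimal congruences are the kernel $\alpha_1$ of the second projection, and the congruence $\alpha_2$ which only identifies $(1,0)$ with $(1,1)$.
Here $U_1$ is redundant with witness $\alpha_2$, and $\alpha_1$ is redundant with witness~$U_2$.
We find $d_T(n)=4^n-2\cdot3^n+2^n$.
\end{example}

\section{Characters}

\noindent
The basis of Proposition~\ref{basis} also allows us to compute traces. Fix a $K$-module $T$ and let $A=\Aut(T)$.
For $I\subseteq\CU^\flat$ and $I'\subseteq\CA^\flat$, let $T(I,I')$ be the image of the submodule $\bigcap_{U\in I}U$
in the quotient of $T$ by $\bigvee_{\alpha\in I'}\alpha$.
If $\sigma\in A$ stabilizes $I$ and $I'$, then it acts on $T(I,I')$, and we write $c(\sigma,I,I')$ for the number of its orbits on $I\sqcup I'$.

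\begin{theorem}\label{characters}
Assume that $k$ is a field in which $|A|\neq0$. Let $V$ be a simple $kA$-module with character $\xi$, and let $R\in\CM$.
The trace of $R$ on $S_{T,V}(X)$ is
$$\frac1{|A|}\sum_{\sigma\in A}\xi(\sigma)\sum_{I,I'}(-1)^{c(\sigma,I,I')}\,
\big|\{\varphi\in T(I,I')^X\mid\sigma R\varphi=\varphi\}\big|\,,$$
where $I$ and $I'$ run over the $\sigma$-stable subsets of $\CU^\flat$ and $\CA^\flat$.
\end{theorem}

\begin{proof}
The module $S_{T,V}(X)$ consists of the coinvariants of $A$ in $\FS_T(X)\otimes_kV$.
It therefore suffices to show that the inner sum is the trace of $\sigma R$ on $\FS_T(X)$.

Let $a_\varphi$ be the coefficient of $u_\varphi$ in $\sigma R\,u_\varphi$.
The matrix $R$ preserves every $F_U(X)$ and every $J_\alpha(X)$.
So if $u_\psi$ occurs in $R\,u_\varphi$, Proposition~\ref{basis} gives $I(\varphi)\subseteq I(\psi)$ and $I'(\psi)\subseteq I'(\varphi)$.
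Taking $\psi=\sigma^{-1}\varphi$, we see that $a_\varphi=0$ unless $I(\varphi)$ and $I'(\varphi)$ are $\sigma$-stable.

By Lemmas \ref{closed} and \ref{moebius}, we have $J_\alpha+J_\beta=J_{\alpha\vee\beta}$ for all congruences $\alpha$ and~$\beta$.
Hence $F_{T(I,I')}$ is the image of $\bigcap_{U\in I}F_U$ in $F_T/\sum_{\alpha\in I'}J_\alpha$.
Its value at $X$ has a basis consisting of the $u_\varphi$ with $I\subseteq I(\varphi)$ and $I'\subseteq I'(\varphi)$.
For $\sigma$-stable $I$ and $I'$, computing the trace of $\sigma R$ on this module in two ways gives
$$\big|\{\varphi\in T(I,I')^X\mid\sigma R\varphi=\varphi\}\big|=\sum_{I\subseteq I(\varphi),\ I'\subseteq I'(\varphi)}a_\varphi\,.$$
In the alternating sum over $I$ and $I'$, all terms cancel except those with $I(\varphi)=I'(\varphi)=\emptyset$.
What remains is $\sum_{\varphi\in B_T(X)}a_\varphi$, which is the trace on $\FS_T(X)$ by Proposition~\ref{elimination}.
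\end{proof}

\section{Regular $\CJ$-classes}

\noindent
We finally compare our parametrization with the classical one.
For $K=\B$, the question of such a translation is raised in the introduction of~\cite{BT4}.

For an idempotent $e\in\CM$, let $G_e$ be the group of units of $e\CM e$.
We use the theorem of Munn and Ponizovski\u\i\ in the following form (see~\cite{GMS}).
Let $k$ be a field and $S$ a simple $\CR$-module.
Among the $\CJ$-classes of idempotents $e$ with $eS\neq0$, there is a least one, called the {\it apex\/} of~$S$.
If $e$ is an idempotent in the apex, then $e\CM e-G_e$ annihilates~$S$.
Moreover, for every idempotent $e$, the assignment $S\mapsto eS$ is a bijection
from the simple modules whose apex contains $e$ to the simple $kG_e$-modules.

\begin{lemma}\label{corner}
Let $T$ be a $K$-module, let $A=\Aut(T)$, and let $e\in\CM$ be an idempotent.
Then $e\,\FS_T(X)$ has a $k$-basis which is independent of $k$ and is permuted by $G_e\times A$, with $A$ acting freely.
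\end{lemma}

\begin{proof}
The set $L=\{\varphi\in T^X\mid e\varphi=\varphi\}$ is a $\B$-module, on which $G_e\times A$ acts by automorphisms.
We have $eF_T(X)=kL$ and $eF_U(X)=k[L\cap U^X]$.
Moreover, $eJ_\alpha(X)$ is the kernel of $kL\to k[L/\alpha]$, where $\alpha$ also denotes the congruence induced on~$L$.
For $U\in\CU^\flat$ and $\alpha\in\CA^\flat$, the set $L\cap U^X$ is a union of $\alpha$-classes.
This is all that is used in the proof of Proposition~\ref{basis}.
That proof therefore applies to $L$, with its own M\"obius function and closed elements, and it produces a basis permuted by $G_e\times A$.
Multiplication by $e$ commutes with sums and intersections of $\CR$-submodules,
so by Proposition~\ref{elimination} a stable subset of this basis gives a basis of $e\,\FS_T(X)$.

For $k=\Z$, the module $e\,\FS_T(X)$ is a direct summand of the free $\Z A$-module $\FS_T(X)$.
A permutation module over $\Z$ is projective only when the action is free.
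\end{proof}

By the lemma, the condition $eS_{T,V}(X)\neq0$ depends neither on $V$ nor on the field.
So if $d_T(n)\neq0$, all the modules $S_{T,V}(X)$ have the same apex, which we denote by~$\CJ_T$.

\begin{theorem}\label{apex}
The assignment $T\mapsto\CJ_T$ is a bijection from the isomorphism classes of $K$-modules with $d_T(n)\neq0$
to the regular $\CJ$-classes of~$\CM$.
If $e\in\CJ_T$ is an idempotent, there is an isomorphism $G_e\cong\Aut(T)$ under which $eS_{T,V}(X)\cong V$ for all~$V$.
\end{theorem}

\begin{proof}
Take $k=\Z$ and fix an idempotent~$e$. By Theorem~\ref{structure}, the map $e\CR e\to\Phi(e)\CP\Phi(e)$ is surjective.
If $e\in\CJ_T$, then $e\CM e-G_e$ annihilates $\Q\otimes\FS_T(X)$, which is a direct sum of simple modules with apex~$\CJ_T$.
We thus obtain a surjective ring homomorphism
$$\Z G_e\longrightarrow\prod_{T\,:\ e\in\CJ_T}\End_{\Z\Aut(T)}\big(e\,\FS_T(X)\big)\,.$$
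Its kernel annihilates every simple $\Q G_e$-module, so it is an isomorphism.
The integral group ring of a finite group has no idempotents other than $0$ and~$1$.
Hence the product has exactly one factor, and this proves the first statement.

By Lemma~\ref{corner}, that factor is $M_r(\Z\Aut(T))$ for some $r\geq1$.
Since $\Q G_e$ has a module of dimension one, $r=1$.
The basis of $e\,\FS_T(X)$ is therefore a single free orbit of $\Aut(T)$, and the commuting action of $G_e$
defines a homomorphism $G_e\to\Aut(T)$.
It induces the above isomorphism of group rings, so it is an isomorphism. Tensoring with $V$ gives the last statement.
\end{proof}

\begin{remark}\label{sharp}
When $G_e$ is trivial, the dimension of the corresponding simple module is the rank of the sandwich matrix of the $\CJ$-class of~$e$.
So in the multiplicative monoid of a finite idempotent semiring, such a matrix has the same rank over all fields.

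This fails for general monoids. For a prime $p$, the square matrix of size $p+1$ with zeros on the diagonal and ones elsewhere
has rank $p$ in characteristic $p$ and rank $p+1$ otherwise. It is the sandwich matrix of a Rees matrix semigroup, to which we may adjoin an identity.

It also fails for general finite semirings. Given any finite monoid $M$, let $K=M\sqcup\{0,\infty\}$, where $0$ is the zero,
and set $x+y=x\infty=\infty x=\infty$ for all nonzero $x$ and~$y$.
This is a finite semiring whose multiplicative monoid has algebra $kM\times k\times k$.
Hence Theorem~\ref{main} is false if the addition is not assumed to be idempotent.
\end{remark}

\end{document}
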